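\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\newtheorem*{claim*}{Claim}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Unbalanced copies of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How unbalanced a copy of a given $r$-graph $F$ can be found in every two-colouring of the complete $r$-graph on $n$ vertices? The study of this question began with the work of Erd\H{o}s and Spencer on cliques in 1972 and of Erd\H{o}s, F\"uredi, Loebl and S\'os on trees in 1995. Christoph, Gishboliner and Krivelevich recently obtained bounds for general graphs.

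We consider general hypergraphs of uniformity $r\ge3$. We show that the degree sequence of $F$ determines the answer up to a factor of $O(\sqrt{\log n})$ whenever $F$ has at most $n/2$ vertices, and also for spanning $F$ in which no vertex has too many neighbours. When $F$ has at most $n^{1-\eps}$ vertices, we find the exact order of magnitude for all linear $r$-graphs and for all nearly regular $3$-graphs of at least polylogarithmic degree.
\end{abstract}

\section{Introduction}

Let $F$ be an $r$-graph with at most $n$ vertices and let $f$ be a colouring of the edges of the complete $r$-graph $K_n^{(r)}$ with $+1$ and $-1$. We write
\[
\disc(F,f)=\max_{\varphi}\Big|\sum_{e\in E(F)}f(\varphi(e))\Big| \qquad\text{and}\qquad \disc(n,F)=\min_f\disc(F,f),
\]
where $\varphi$ ranges over the injections of $V(F)$ into $[n]$. So $\disc(n,F)$ is the largest excess of one colour over the other that is guaranteed to occur on a copy of $F$. Ramsey theory asks when it equals $e(F)$, and discrepancy theory asks for its order of magnitude.

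Erd\H{o}s and Spencer \cite{ES72} proved that every colouring has a clique of discrepancy $\Omega(n^{(r+1)/2})$, which is best possible. For cliques with at most $k$ vertices the answer becomes $k^{(r+1)/2}\sqrt{\log(n/k)}$ over a wide range of $k$ (see \cite{ES74,KPR}). At the sparse end, Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS} showed that spanning trees of maximum degree at most $(1-\eps)n$ have discrepancy $\Omega(\eps n)$. Christoph, Gishboliner and Krivelevich \cite{CGK} extended this to all graphs with this maximum degree and no isolated vertices. They also proved the bound $\Omega(\sqrt{\eps d}\,n)$ for $d$-regular spanning graphs with $d\le(1-\eps)n$.

For $r\ge3$, recent work has concentrated on particular choices of $F$, such as perfect matchings, Hamilton cycles and Steiner triple systems (see \cite{GGS1,GGS2,KM} and references therein). An inequality of Bollob\'as and Scott \cite{BS} applies to any $F$, but it is designed for hypergraphs of constant density, and it gives $o(n)$ when the degrees are bounded. Our first result estimates the discrepancy of an arbitrary hypergraph under a mild restriction. Two vertices are called \emph{neighbours} if some edge contains both.

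\begin{thm}\label{thm:general}
Let $r\ge3$ and let $F$ be an $r$-graph with at most $n$ vertices. Suppose that $F$ has at most $n/2$ vertices, or that each vertex has at most $n/(10r^2)$ neighbours. Then
\[
\sum_{v\in V(F)}\sqrt{d(v)}\ \lesssim\ \disc(n,F)\ \lesssim\ \sum_{v\in V(F)}\min\big\{d(v),\sqrt{d(v)\log n}\big\}.
\]
\end{thm}

The two sides differ by a factor of at most $\sqrt{\log n}$, and they agree if the degrees are bounded. The lower bound is also attained by the clique on $n/2$ vertices, where it recovers the Erd\H{o}s--Spencer theorem.

Some restriction on $F$ is needed, as the following example from \cite{GGS2} shows. Split $[n]$ into sets $X$ and $Y$, and colour a triple $+1$ if it meets both. Every spanning Steiner triple system has exactly $|X||Y|/2$ such triples. For a suitable $|X|$ its discrepancy is therefore $O(n)$, although $\sum_v\sqrt{d(v)}\approx n^{3/2}$.

\subsection{Sharp bounds}

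When $F$ is much smaller than the host, the case of cliques suggests that the upper bound in Theorem \ref{thm:general} is the truth. In other words, a random colouring should be optimal up to a constant factor. We prove this for two large classes of hypergraphs. A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\begin{thm}\label{thm:linear}
For every $r\ge3$ there is a constant $C$ such that every linear $r$-graph $F$ with $k\le n/C$ vertices satisfies
\[
\disc(n,F)\gtrsim\sum_{v\in V(F)}\min\big\{d(v),\sqrt{d(v)\log(n/k)}\big\}.
\]
In particular, if $k\le n^{1-\eps}$ then $\disc(n,F)\approx\sum_v\min\{d(v),\sqrt{d(v)\log n}\}$.
\end{thm}

This has a Ramsey-type consequence. If $F$ is linear with maximum degree $\Delta$, then $C2^{\Delta}k$ vertices force a copy of $F$ with at least $(1/2+c_r)e(F)$ edges of one colour. The upper bound in Theorem \ref{thm:general}, applied to Steiner systems, shows that the exponential dependence on $\Delta$ is necessary. For comparison, the best general bounds for monochromatic copies of $3$-graphs are doubly exponential in $\Delta$ \cite{CFS,DS}.

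In the $3$-uniform case we can dispense with any assumption on how the edges intersect.

\begin{thm}\label{thm:three}
Let $\eps>0$ and let $F$ be a $3$-graph with $k\le n^{1-\eps}$ vertices and maximum degree $\Delta\ge(\log n)^{70}$. Then
\[
\disc(n,F)\gtrsim e(F)\sqrt{\frac{\log n}{\Delta}}.
\]
In particular, if the average degree of $F$ is at least $\eps\Delta$ then $\disc(n,F)\approx k\sqrt{\Delta\log n}$.
\end{thm}

So a nearly regular $3$-graph in this range has the same order of discrepancy whether it is a clique, a Steiner system or a random hypergraph. We have not been able to remove the factor $\sqrt{\log n}$ for all hypergraphs, and we return to this in Section \ref{sec:conclusion}.

\subsection{Overview of the proofs}

For Theorem \ref{thm:general} we pair up the vertices of $F$ and allow the two vertices of each pair to exchange their images. This device was used by Bollob\'as and Scott \cite{BS}, and for graphs in \cite{CGK}. The colour sum becomes a polynomial of degree $r$ in the exchanges, and we bound its maximum through a mixed norm of its coefficients.

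To gain the logarithm, we place most vertices at random and let each remaining vertex $u$ choose the best image from a large pool. This succeeds if the candidates give genuinely different colour patterns on the link of $u$. If too many candidates look alike, we average over them and obtain a problem of lower uniformity.

For $3$-graphs there is one more obstacle, because the edges of a link need not behave independently. We show that this matters only if the link has many $4$-cycles and the colouring has a matching kind of correlation. In that case $F$ has many pairs of large codegree, and these pairs give even more discrepancy than we need.

\medskip
\textbf{Organisation.} Section \ref{sec:prelim} collects our tools and Section \ref{sec:general} contains the proof of Theorem \ref{thm:general}. In Section \ref{sec:partite} we pass to a partite problem and prove Theorem \ref{thm:linear}. Theorem \ref{thm:three} is proved in Section \ref{sec:three}, and Section \ref{sec:conclusion} lists some open problems.

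\medskip
\textbf{Notation.} For a set of vertices $S$, we let $d(S)$ be the number of edges of $F$ containing $S$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $r$, $\eps$ and any other constants fixed in the statement at hand. We write $a\approx b$ if $a\lesssim b\lesssim a$. Throughout, $n$ is sufficiently large and logarithms are natural. \emph{Random signs} are independent and uniform in $\{\pm1\}$. For functions on a finite set, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure. The Euclidean norm of a vector is denoted by $|\cdot|_2$.

\section{Preliminaries}\label{sec:prelim}

We often use the fact that every coefficient of a real polynomial $p(\theta)$ of degree at most $r$ is $O_r(\max_{\theta\in[0,1]}|p(\theta)|)$. We also need two standard consequences of Bonami's inequality (see \cite[Chapter 9]{OD}).

\begin{lem}\label{lem:bonami}
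If $P$ is a polynomial of degree at most $r$ in random signs, then $\E|P|\ge3^{-r}\|P\|$. If the degree is at most $2$, then $\PP(|P|>eq\|P\|)\le e^{-q}$ for every $q\ge2$.
\end{lem}

The next result is Talagrand's version of Sudakov minoration for random signs \cite[Chapter 5]{Tal}.

\begin{lem}\label{lem:sudakov}
Let $t_1,\dots,t_m$ be real vectors whose entries have absolute value at most $b$, and suppose that $|t_i-t_l|_2\ge a$ for all $i\ne l$. If $s$ is a vector of random signs, then
\[
\E\max_i\,(s\cdot t_i)\gtrsim\min\{a\sqrt{\log m},\,a^2/b\}.
\]
\end{lem}

The following inequality is of a type going back to Littlewood (see \cite{Blei}). We give the short proof.

\begin{lem}\label{lem:mixed}
Let $P(s)=\sum_I\hat P(I)\prod_{i\in I}s_i$ have degree at most $r$, and put $Q_i=\sum_{I\ni i}\hat P(I)^2$. Then the maximum of $|P|$ over all sign vectors is $\gtrsim\sum_i\sqrt{Q_i}$.
\end{lem}

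\begin{proof}
Fix a set $U$ of variables and multiply each of them by $\theta\in[0,1]$. By multilinearity, this does not increase $\max|P|$. The coefficient of $\theta$ is $\sum_{i\in U}s_iP_i$, where
\[
P_i=\sum_{I:\,I\cap U=\{i\}}\hat P(I)\prod_{l\in I\setminus\{i\}}s_l
\]
depends only on the variables outside $U$. Choose the signs outside $U$ at random, and then those in $U$ optimally. Lemma \ref{lem:bonami} gives
\[
\max|P|\gtrsim\sum_{i\in U}\E|P_i|\gtrsim\sum_{i\in U}\|P_i\|\ge\sum_{i\in U}\frac{\|P_i\|^2}{\sqrt{Q_i}},
\]
where terms with $Q_i=0$ are omitted. Now let $U$ be uniformly random. For each $I\ni i$ of size at most $r$ we have $\PP(I\cap U=\{i\})\ge2^{-r}$, and the result follows.
\end{proof}

We will use the bounded differences inequality for random injections.

\begin{lem}\label{lem:conc}
Let $\varphi$ consist of independent uniformly random injections $U_i\to\Omega_i$, where $|\Omega_i|\ge2|U_i|$. Let $Y$ be a function of arbitrary maps $U_i\to\Omega_i$ which changes by at most $c_v$ when the image of $v$ is changed. Then
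\[
\PP(|Y(\varphi)-\E Y(\varphi)|\ge t)\le2\exp\Big(-\frac{t^2}{8\sum_vc_v^2}\Big).
\]
\end{lem}

\begin{proof}
Reveal the images one at a time. Two possible images $x,x'$ of $v\in U_i$ can be coupled by transposing $x$ and $x'$. This moves $v$, and it moves any given later vertex of $U_i$ with probability at most $1/|U_i|$. So the martingale difference at $v$ is at most $c_v+\bar c_i$, where $\bar c_i$ is the average of $c$ over $U_i$. The squares of these bounds sum to at most $4\sum_vc_v^2$, and Azuma's inequality applies.
\end{proof}

Finally, we need to know that every colouring has something to exploit. For an ordered pair $P=(x,x')$ put $P^{+1}=x$ and $P^{-1}=x'$. Given disjoint pairs $P_1,\dots,P_j$ in $[n]$ and a set $R$ avoiding them, define
\[
\partial_Rf(P_1,\dots,P_j)=\E\Big[\sigma_1\cdots\sigma_j\,f\big(\{P_1^{\sigma_1},\dots,P_j^{\sigma_j}\}\cup T\big)\Big],
\]
where the $\sigma_i$ are random signs and $T$ is a random $(r-j)$-subset of $R$. We write $\partial f$ when $R$ consists of all vertices outside the pairs. Let $W_j$ be the mean of $(\partial f)^2$ over all choices of $j$ disjoint pairs. In particular, $W_0$ is the square of the average colour.

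These are variants of the level weights in \cite{BS}. Much stronger forms of the next lemma appear in \cite{LTY}, but we only need to avoid $j=1$.

\begin{lem}\label{lem:level}
There is $\gamma=\gamma(r)>0$ such that every colouring has $W_j\ge\gamma$ for some $j\in\{0,2,3,\dots,r\}$.
\end{lem}

\begin{proof}
View $f$ as a symmetric function on $[n]^r$ which vanishes on tuples with a repeated entry. Let $f=\sum_{I\subseteq[r]}h_{|I|}(x_I)$ be its orthogonal (Hoeffding) decomposition, so that each $h_j$ has mean zero in each variable. Then
\[
\sum_j\binom rj\|h_j\|^2=1-O(1/n)\qquad\text{and}\qquad W_j=2^{-j}\|h_j\|^2+O(1/n).
\]
For the second identity, note that the alternating sum defining $\partial f$ kills all lower terms and leaves $2^j$ orthogonal copies of $h_j$.

Suppose that the lemma fails for a very small $\gamma$. Then $f=\ell+\xi$, where $\ell=\sum_ih_1(x_i)$, $\|\xi\|^2\lesssim\gamma$ and $\|h_1\|^2\ge1/(2r)$. Choose $x_1,x_1',x_2,x_2',x_3,\dots,x_r$ independently. The difference $h_1(x_1)-h_1(x_1')$ lies in $[-2,2]$ and has second moment at least $1/r$. Hence its absolute value is at least $\alpha=(2r)^{-1/2}$ with probability at least $1/(8r)$. The same holds independently for $x_2,x_2'$.

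Consider the four tuples obtained by choosing one of $x_1,x_1'$ and one of $x_2,x_2'$. With probability at least $1/(64r^2)$, the function $\ell$ takes three values on them at mutual distance at least $\alpha$. Unless some entry is repeated, $f$ takes only two values, so $|\xi|\ge\alpha/2$ on one of the four tuples. This has probability $O(\gamma)$ by Markov's inequality, a contradiction.
\end{proof}

If $W_0\ge\gamma$, then a random copy of $F$ shows that $\disc(F,f)\gtrsim e(F)$. This implies all three of our lower bounds. \emph{From now on, in all proofs of lower bounds, we fix a colouring $f$ and an index $j\ge2$ with $W_j\ge\gamma$.}

\section{General hypergraphs}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We begin with the upper bound, which holds for every $F$. Order the vertices so that their degrees are $d_1\ge d_2\ge\cdots$. Let $E_t$ be the set of edges whose last vertex has index in $[2^t,2^{t+1})$. Then $|E_t|\le2^td_{2^t}$, and these edges use only the first $2^{t+1}$ vertices.

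Colour at random. For a fixed placement of those vertices, the colour sum over $E_t$ exceeds $(8\cdot2^t|E_t|\log n)^{1/2}$ in absolute value with probability at most $2n^{-4\cdot2^t}$. There are at most $n^{2^{t+1}}$ placements, so in some colouring this never happens, for any $t$. In this colouring $E_t$ contributes $O(2^t\psi(d_{2^t}))$ to any copy, where $\psi(d)=\min\{d,\sqrt{d\log n}\}$. Since $\sum_t2^t\psi(d_{2^t})\le2\sum_i\psi(d_i)$, the upper bound follows.

\medskip
For the lower bound, add isolated vertices so that $F$ has exactly $n$ vertices. Under either hypothesis there is a set $Z$ of at least $n/2$ vertices in which each vertex of $F$ has at most $n/(10r^2)$ neighbours.

Choose a uniformly random partition $M$ of $V(F)$ into pairs, leaving one vertex out if $n$ is odd, and write $v'$ for the partner of $v$. Independently, choose a uniformly random bijection $\varphi:V(F)\to[n]$. For $s\in\{\pm1\}^M$, exchange the two images in each pair which has sign $-1$, and let $P(s)$ be the colour sum of the resulting copy. Each edge depends on at most $r$ signs. So $P$ has degree at most $r$, and $|P|\le\disc(F,f)$.

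Let $S$ be a $j$-set with $d(S)\ge1$. Call $S$ \emph{clean} if each of its vertices has a partner outside $S$, and no such partner is a neighbour of a vertex of $S$ or of another such partner. Reveal the partners one at a time. At each step at least $n/2-2r-2r\cdot n/(10r^2)\ge n/4$ vertices of $Z$ are acceptable. So $S$ is clean with probability at least $4^{-r}$.

For a clean set $S$, let $I_S$ be the set of the $j$ pairs which meet $S$. Only edges which meet every pair of $I_S$ contribute to $\hat P(I_S)$. As $j\ge2$, these are exactly the edges containing $S$, and none of them contains a partner of a vertex of $S$. It also follows that distinct clean sets $S$ give distinct sets $I_S$.

Now condition on $M$ and on the images $P_1,\dots,P_j$ of the pairs in $I_S$. The rest of each edge containing $S$ is mapped to a uniformly random set avoiding these images. So the conditional expectation of $\hat P(I_S)$ is $d(S)\,\partial f(P_1,\dots,P_j)$. Since $|\partial f|\le1$, we obtain
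\[
\E\big[\mathbf 1_{S\text{ clean}}\,|\hat P(I_S)|\big]\ge4^{-r}d(S)W_j\gtrsim d(S).
\]

Fix a non-isolated vertex $v$. Let $D_v=\sum_{S\ni v}d(S)^2$, where the sum is over $j$-sets, and note that $D_v\ge d(v)$. Let $Q(v)$ be the quantity from Lemma \ref{lem:mixed} for the pair containing $v$, with $Q(v)=0$ if $v$ is left out. By the Cauchy--Schwarz inequality,
\[
\E\sqrt{Q(v)}\ge D_v^{-1/2}\sum_{S\ni v}d(S)\,\E\big[\mathbf 1_{S\text{ clean}}\,|\hat P(I_S)|\big]\gtrsim D_v^{1/2}\ge\sqrt{d(v)}.
\]
Summing over $v$ counts each pair at most twice, so Lemma \ref{lem:mixed} completes the proof.
\end{proof}

\section{A partite problem}\label{sec:partite}

In this section and the next, $F$ has $k$ vertices and $n/k$ is at least a large constant. We first replace the colouring by an array in which every vertex of $F$ can choose a sign as well as an image.

\subsection{The reduction}

An \emph{array} is a function $g:\Omega_1\times\dots\times\Omega_j\to[-1,1]$ with $|\Omega_i|\ge k$ for all $i$. Let $U_1,\dots,U_j$ be disjoint sets of size at most $k$, and let $w$ be a non-negative weighting of $U_1\times\dots\times U_j$, with total weight $w_{\rm tot}$. Define
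\[
\val(w,g)=\max_{\varphi,s}\sum_{u_1,\dots,u_j}w(u_1,\dots,u_j)\,s(u_1)\cdots s(u_j)\,g(\varphi(u_1),\dots,\varphi(u_j)).
\]
Here $\varphi$ maps each $U_i$ injectively to $\Omega_i$, and $s$ takes values in $[-1,1]$. By multilinearity, the maximum is attained with all values of $s$ in $\{\pm1\}$.

\begin{lem}\label{lem:reduction}
There is an array $g$ with $j$ coordinates, each of size $N=\lfloor n/(4r)\rfloor$, such that $\|g\|^2\ge\gamma$ and the following holds. For any disjoint $U_1,\dots,U_j\subseteq V(F)$, the weighting $w(u_1,\dots,u_j)=d(\{u_1,\dots,u_j\})$ satisfies $\disc(F,f)\gtrsim\val(w,g)$.
\end{lem}

\begin{proof}
Choose $jN$ disjoint ordered pairs in $[n]$ at random and divide them into sets $\Omega_1,\dots,\Omega_j$ of size $N$. Let $R$ be the set of unused vertices, so $|R|\ge n/2$, and put $g=\partial_Rf$. Given one pair from each $\Omega_i$, the conditional expectation of $\partial_Rf$ at these pairs is $\partial f$. By Jensen's inequality $\E\|g\|^2\ge W_j$, so we can fix a choice with $\|g\|^2\ge\gamma$.

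Take $\varphi$ and signs $s$ which attain $\val(w,g)$. For $\theta\in[0,1]$ we build a random copy of $F$. Choose random signs $\sigma_1,\dots,\sigma_j$, and make each vertex of $\bigcup_iU_i$ \emph{active} independently with probability $\theta$. Send each active $u\in U_i$ to $\varphi(u)^{s(u)\sigma_i}$. Send all other vertices of $F$ into $R$ by a uniformly random injection. Let $p(\theta)$ be the expectation of $\sigma_1\cdots\sigma_j$ times the colour sum of this copy. It is a polynomial of degree at most $r$, and $|p(\theta)|\le\disc(F,f)$ on $[0,1]$.

Condition on the set $A$ of active vertices in an edge. The edge contributes nothing unless $A$ meets every $U_i$, which forces $|A|\ge j$. If $A=\{u_1,\dots,u_j\}$ with $u_i\in U_i$, then the edge contributes $s(u_1)\cdots s(u_j)\,g(\varphi(u_1),\dots,\varphi(u_j))$. Hence the coefficient of $\theta^j$ in $p$ is $\val(w,g)$.
\end{proof}

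We have two ways of bounding $\val(w,g)$ from below. For $x\in\Omega_1$, the \emph{row} $g_x$ is the array obtained by fixing the first coordinate to be $x$. For $u\in U_1$, the weighting $w_u$ is defined in the same way.

\medskip
\textbf{Averaging.} Let $Z\subseteq\Omega_1$ with $|Z|\ge k$, and let $\psi:Z\to[-1,1]$. Map $U_1$ into $Z$ by a random injection $\varphi$ and put $s(u)=\psi(\varphi(u))$. Taking expectations gives
\begin{equation}\label{eq:avg}
\val(w,g)\ge\val\Big(\sum_{u\in U_1}w_u,\ \E_{x\in Z}\,\psi(x)g_x\Big).
\end{equation}
The same can be done in any other coordinate.

If $g$ has a single coordinate, of size $N\ge2k/\gamma'$, and $\|g\|^2\ge\gamma'$, then at least $k$ entries have absolute value at least $\sqrt{\gamma'/2}$. In this case
\begin{equation}\label{eq:one}
\val(w,g)\ge\sqrt{\gamma'/2}\cdot w_{\rm tot}.
\end{equation}

\textbf{Choosing from pools.} Give the vertices of $U_2,\dots,U_j$ uniformly random injective images $\varphi$ and random signs $s$. For a tuple $t\in U_2\times\dots\times U_j$, let $s(t)$ be the product of its signs. For a non-empty set $Z\subseteq\Omega_1$, which we call a \emph{pool}, put
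\[
\rho(w_u,Z)=\E\max_{x\in Z}\sum_tw_u(t)\,s(t)\,g_x(\varphi(t)).
\]
If some vertices $u\in U_1$ receive disjoint pools $Z_u$, then each of them can take its best image, while the other vertices of $U_1$ take $s=0$. So
\begin{equation}\label{eq:pools}
\val(w,g)\ge\sum_u\rho(w_u,Z_u).
\end{equation}
The function $\rho(\cdot,Z)$ is convex, and it is invariant under permutations of each $U_i$. We will use two consequences of Jensen's inequality.
\begin{itemize}
\item The expectation of the maximum over the signs of $U_j$ is non-negative, whatever $\varphi$ and the other signs are.
\item Deleting all tuples which meet a given set of vertices does not increase $\rho$. To see this, average over the signs of those vertices inside the maximum.
\end{itemize}

The next lemma says that one of our two methods is always available.

\begin{lem}\label{lem:dichotomy}
Let $g$ be an array with at least two coordinates, $\|g\|^2\ge\gamma'$ and $|\Omega_1|>4km/\gamma'$. Then one of the following holds.
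\begin{enumerate}
\item[\rm(i)] There are $k$ disjoint pools of size $m$ such that $\|g_x-g_{x'}\|\ge\sqrt{\gamma'}/4$ for any distinct $x,x'$ in the same pool.
\item[\rm(ii)] There is $Z\subseteq\Omega_1$ with $|Z|\ge k$ and $\|\E_{x\in Z}\,g_x\|^2\ge\gamma'/16$.
\end{enumerate}
\end{lem}

\begin{proof}
At least $\gamma'|\Omega_1|/2>2km$ elements $x$ satisfy $\|g_x\|^2\ge\gamma'/2$. If one of these has at least $k$ rows within distance $\sqrt{\gamma'}/4$ of its own, then those rows give (ii). Otherwise we build the pools greedily from such elements. At each step fewer than $km$ elements have been used, and fewer than $km$ are too close to a member of the current pool.
\end{proof}

\begin{lem}\label{lem:matching}
Fix $\delta>0$, and let $g$ be an array with between $2$ and $r$ coordinates, each of size at least $2k$. Let $Z$ be a pool of size $m\ge2$ whose rows are at mutual distance at least $\delta$. If $w_u$ is the indicator function of $d$ disjoint tuples, then $\rho(w_u,Z)\gtrsim\min\{d,\sqrt{d\log m}\}$.
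\end{lem}

\begin{proof}
We may assume that $d\ge1$. Let the tuples be $t_1,\dots,t_d$, and note that $s(t_1),\dots,s(t_d)$ are independent random signs. For distinct $x,x'\in Z$, put
\[
Y=\sum_{i=1}^d\big(g_x(\varphi(t_i))-g_{x'}(\varphi(t_i))\big)^2.
\]
Then $\E Y\ge\delta^2d$. Lemma \ref{lem:conc} gives $\PP(Y<\delta^2d/2)\le2e^{-cd}$ for some $c=c(r,\delta)>0$.

Suppose first that $d$ is larger than a suitable constant, and keep $m'=\min\{m,\lfloor e^{cd/4}\rfloor\}\ge2$ elements of $Z$. With probability at least $1/2$, every pair of them has $Y\ge\delta^2d/2$. On this event Lemma \ref{lem:sudakov} gives a conditional expectation of $\Omega(\min\{\sqrt{d\log m'},d\})$, which suffices.

If $d$ is bounded, we keep only two elements $x,x'$. Then
\[
\rho(w_u,Z)\ge\tfrac12\,\E\big|g_x(\varphi(t_1))-g_{x'}(\varphi(t_1))\big|\ge\delta^2/4.\qedhere
\]
\end{proof}

\subsection{Linear hypergraphs}

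\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $L=\log(n/k)$ and $m=\lfloor cn/k\rfloor$, where $c=c(r)>0$ is small. If $C$ is large then $\log m\approx L$. For a non-isolated vertex $v$ put $\lambda(v)=\min\{1,\sqrt{L/d(v)}\}$. We must show that $\disc(F,f)\gtrsim T$, where $T=\sum_v\lambda(v)d(v)$.

Start with the array from Lemma \ref{lem:reduction}. As long as at least two coordinates remain and Lemma \ref{lem:dichotomy}(ii) holds, replace the array by the average of its rows over $Z$. We end with an array $g'$ with $\|g'\|^2\ge16^{-r}\gamma$, which either has one coordinate or satisfies Lemma \ref{lem:dichotomy}(i). Relabel the original coordinates so that the first coordinate of $g'$ is $\Omega_1$.

Assign each vertex of $F$ at random to one of $U_1,\dots,U_j$ or to none of them. For $u\in U_1$, let $d'(u)$ be the number of edges at $u$ which meet every $U_i$ in exactly one vertex. By linearity of expectation we can fix a choice with
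\[
\sum_{u\in U_1}\lambda(u)d'(u)\gtrsim T.
\]
By Lemma \ref{lem:reduction} and \eqref{eq:avg}, we have $\disc(F,f)\gtrsim\val(w',g')$, where $w'$ is obtained from $w$ by summing over the removed coordinates. If one coordinate remains, then \eqref{eq:one} gives $\val(w',g')\gtrsim\sum_ud'(u)\gtrsim T$.

Otherwise, give each $u\in U_1$ its own pool $Z_u$ from Lemma \ref{lem:dichotomy}(i). Since $F$ is linear, the $d'(u)$ edges at $u$ yield $d'(u)$ disjoint tuples of $w'_u$-weight one. Every other tuple of positive weight avoids their vertices, so it can be deleted without increasing $\rho$. Lemma \ref{lem:matching} gives
\[
\rho(w'_u,Z_u)\gtrsim\min\{d'(u),\sqrt{d'(u)L}\}\ge\lambda(u)d'(u),
\]
and \eqref{eq:pools} proves the lower bound. The last sentence of the theorem follows from the upper bound in Theorem \ref{thm:general}.
\end{proof}

\section{The 3-uniform case}\label{sec:three}

In this section $r=3$, $k\le n^{1-\eps}$, $L=\log n$ and $\Delta\ge L^{70}$. We use pools of size $m=\lceil n^{\eps/2}\rceil$, so that $\log m\approx L$ and $km=o(N)$.

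\subsection{Weighted graphs}

Averaging over a coordinate turns $F$ into a graph weighted by codegrees. The next lemma shows that such weights can only help.

\begin{lem}\label{lem:graph}
Fix $\gamma'>0$, and let $g$ be an array with two coordinates of size $N$ and $\|g\|^2\ge\gamma'$. Let $w$ be a non-negative integer weighting in which each $w_u$ has total weight at most $2\Delta$. Then $\val(w,g)\gtrsim w_{\rm tot}\sqrt{L/\Delta}$.
\end{lem}

\begin{proof}
If Lemma \ref{lem:dichotomy}(ii) holds, we are done by \eqref{eq:avg} and \eqref{eq:one}. Otherwise give each $u\in U_1$ a pool $Z_u$ from Lemma \ref{lem:dichotomy}(i), and add vertices of weight zero so that $|U_2|=k$.

Let $d$ be the total weight of $w_u$. If $d\le k$, then the integer vector $w_u$ majorises the vector with $d$ ones and $k-d$ zeros. If $d>k$, it majorises the constant vector with entries $d/k$. In either case the majorised vector is a convex combination of permutations of $w_u$. By the convexity and symmetry of $\rho$, and by Lemma \ref{lem:matching},
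\[
\rho(w_u,Z_u)\gtrsim\min\{d,\sqrt{dL}\}\gtrsim d\sqrt{L/\Delta}.
\]
For $d>k$ we used that $(d/k)\min\{k,\sqrt{kL}\}\ge\min\{d,\sqrt{dL}\}$. The result follows from \eqref{eq:pools}.
\end{proof}

\subsection{Links of small maximum degree}

Now let $g$ be an array with three coordinates of size $N$. For $z,z'\in\Omega_1$ define
\[
\beta(z,z')=\E_{x,x'\in\Omega_2}\Big(\E_{y\in\Omega_3}\,g_z(x,y)\,g_{z'}(x',y)\Big)^2.
\]
This is symmetric in $z,z'$ and lies in $[0,1]$. For a bipartite graph $\Gamma\subseteq U_2\times U_3$, let $c(\Gamma)$ be the number of tuples $(a,a',b,b')$ with $a\ne a'$, $b\ne b'$ and $ab,ab',a'b,a'b'\in\Gamma$. Clearly $c(\Gamma)\le e(\Gamma)^2$.

The following lemma is the heart of the proof. It shows that choosing from a pool works unless $c(\Gamma)$ and $\beta$ are both large. Put $\eta=\gamma/20$.

\begin{lem}\label{lem:link}
Let $\Gamma\subseteq U_2\times U_3$ have $d\ge1$ edges and maximum degree at most $d/L^{20}$. Let $Z$ be a pool of size $m$ such that, for all distinct $z,z'\in Z$,
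\[
\|g_z\|^2\ge\gamma/2,\qquad|\langle g_z,g_{z'}\rangle|\le\eta\qquad\text{and}\qquad c(\Gamma)\beta(z,z')\le d^2/L^5.
\]
Then $\rho(\mathbf 1_\Gamma,Z)\gtrsim\sqrt{dL}$.
\end{lem}

\begin{proof}
Reveal $\varphi$ and the signs on $U_2$. Abbreviate $g_z(\varphi(a),\varphi(b))$ to $g_z[a,b]$. Let $G(z)$ be the vector indexed by $U_3$ with entries
\[
G_b(z)=\sum_{a:\,ab\in\Gamma}s(a)\,g_z[a,b].
\]
Then $\rho(\mathbf 1_\Gamma,Z)=\E\max_{z\in Z}\sum_bs(b)G_b(z)$. We will apply Lemma \ref{lem:sudakov} to some of the vectors $G(z)$.

First, their entries are small. By Hoeffding's inequality, $|G_b(z)|>\sqrt{d/L}$ has probability at most $2\exp(-L^{19}/2)$. So with probability $1-o(1)$ this happens for no $b$ and $z$.

Second, many of them are long. For each $z$ we have $\E|G(z)|_2^2=d\|g_z\|^2\ge\gamma d/2$. Also $\E G_b(z)^4\le3\deg_\Gamma(b)^2$, so Minkowski's inequality gives $\E|G(z)|_2^4\le3d^2$. By the Paley--Zygmund inequality, $|G(z)|_2^2\ge\gamma d/4$ with probability at least $p=\gamma^2/48$. Hence, with probability at least $p/2$, this holds for at least $pm/2$ elements $z\in Z$.

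Third, they are nearly orthogonal.

\begin{claim*}
With probability $1-o(1)$, we have $G(z)\cdot G(z')\le\gamma d/8$ for all distinct $z,z'\in Z$.
\end{claim*}

To prove the claim, fix $z\ne z'$ and write $G(z)\cdot G(z')=Y+\sum_{a\ne a'}s(a)s(a')M_{aa'}$, where
\[
Y=\sum_{ab\in\Gamma}g_z[a,b]\,g_{z'}[a,b]\qquad\text{and}\qquad M_{aa'}=\sum_{b:\,ab,a'b\in\Gamma}g_z[a,b]\,g_{z'}[a',b].
\]
We will repeatedly use that $\sum_v\deg_\Gamma(v)^2\le2d^2/L^{20}$.

We have $\E Y=d\langle g_z,g_{z'}\rangle\le\eta d$, and moving a vertex $v$ changes $Y$ by at most $2\deg_\Gamma(v)$. By Lemma \ref{lem:conc}, $Y\le2\eta d$ except with probability $\exp(-\Omega(L^{20}))$.

Next, expand $\sum_{a\ne a'}M_{aa'}^2$ as a sum over $a,a',b,b'$. The terms with $b=b'$ contribute at most $\sum_b\deg_\Gamma(b)^2\le d^2/L^{20}$. The remaining terms form the sum
\[
Y'=\sum g_z[a,b]\,g_{z'}[a',b]\,g_z[a,b']\,g_{z'}[a',b']
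\]
over the tuples counted by $c(\Gamma)$. Each term has expectation $\beta(z,z')+O(1/N)$, so $\E Y'\le2d^2/L^5$. A vertex $v$ lies in at most $2d\deg_\Gamma(v)$ of these tuples, so moving it changes $Y'$ by at most $4d\deg_\Gamma(v)$. By Lemma \ref{lem:conc}, $Y'\le3d^2/L^5$ except with probability $\exp(-\Omega(L^{10}))$.

Fix $\varphi$ for which both of these bounds hold. Then $\sum_{a\ne a'}M_{aa'}^2\le4d^2/L^5$, so the quadratic polynomial $\sum_{a\ne a'}s(a)s(a')M_{aa'}$ has norm at most $3d/L^{5/2}$. By Lemma \ref{lem:bonami} with $q=L^2$, it is at most $3ed/\sqrt L$ except with probability $\exp(-L^2)$. Since $2\eta<\gamma/8$ and there are at most $n^2$ pairs $z,z'$, the claim follows.

Combining the three steps, with probability at least $p/4$ there are $pm/2$ vectors $G(z)$ whose entries are at most $\sqrt{d/L}$ in absolute value and whose mutual distances are at least $\sqrt{\gamma d}/2$. On this event, Lemma \ref{lem:sudakov} shows that the expected maximum over the signs on $U_3$ is $\Omega(\sqrt{dL})$. Otherwise this expectation is non-negative.
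\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

Let $g$ be the array from Lemma \ref{lem:reduction}. If $j=2$, a random bipartition of $V(F)$ gives $w_{\rm tot}\gtrsim e(F)$. Each $w_u$ has total weight at most $2d(u)$, so Lemma \ref{lem:graph} applies. We may therefore assume that $j=3$.

Call a pair of vertices \emph{heavy} if it lies in more than $\Delta/L^{22}$ edges of $F$. Each vertex lies in at most $2L^{22}$ heavy pairs, and at most $3e(F)L^{22}/\Delta$ vertices lie in any. Two heavy pairs in the same edge share a vertex. So the number of edges containing two heavy pairs is at most
\[
\frac{3e(F)L^{22}}{\Delta}\cdot2L^{44}\le\frac{e(F)}2.
\]
Every other edge has a vertex which lies in no heavy pair of that edge.

Partition $V(F)$ at random into $U_1,U_2,U_3$. For $u\in U_1$, let $\Gamma_u$ consist of the pairs $ab\in U_2\times U_3$ such that $uab$ is an edge and neither $ua$ nor $ub$ is heavy. Put $d_u=e(\Gamma_u)$, and fix a partition with $\sum_ud_u\ge e(F)/27$.

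The lower bound in Theorem \ref{thm:general} gives $\disc(F,f)\gtrsim\sum_u\sqrt{d_u}$. If $d_u<\Delta/L^2$ then $\sqrt{d_u}\ge d_u\sqrt{L/\Delta}$. So we may assume that the set $U'=\{u\in U_1:d_u\ge\Delta/L^2\}$ satisfies $\sum_{u\in U'}d_u\ge e(F)/54$. For $u\in U'$, the graph $\Gamma_u$ has maximum degree at most $\Delta/L^{22}\le d_u/L^{20}$.

Call $u\in U'$ \emph{cyclic} if $c(\Gamma_u)>d_u^2/L^5$. Let $U''$ be either the set of cyclic vertices or the set of non-cyclic vertices in $U'$, chosen so that $\sum_{u\in U''}d_u\ge e(F)/108$. Since $\sqrt{d_uL}\ge d_u\sqrt{L/\Delta}$, the theorem will follow if we show that
\begin{equation}\label{eq:goal}
\val(w,g)\gtrsim\sum_{u\in U''}\sqrt{d_uL}.
\end{equation}
There are three cases. In the first we prove the theorem directly, and in the other two we prove \eqref{eq:goal}.

\medskip
\emph{Case (i). For some $z'\in\Omega_1$, at least $2k$ elements $z$ satisfy $|\langle g_z,g_{z'}\rangle|>\eta$.}

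Take a set $Z$ of $k$ such elements for which the inner products have the same sign. As $\|g_{z'}\|\le1$, we have $\|\E_{z\in Z}\,g_z\|\ge\eta$. The weighting $\sum_{u\in U_1}w_u$ has total weight at least $e(F)/27$, and its weight at any vertex is at most $\Delta$. The theorem follows from \eqref{eq:avg} and Lemma \ref{lem:graph}.

\medskip
\emph{Case (ii). The vertices of $U''$ are cyclic, and for some $z'\in\Omega_1$ the set $Z=\{z:\beta(z,z')\ge L^{-5}\}$ has at least $k$ elements.}

By the definition of $\beta$, there is $x'\in\Omega_2$ such that the array
\[
h(z,x)=\E_{y\in\Omega_3}\,g_z(x,y)\,g_{z'}(x',y)
\]
has mean square at least $L^{-5}$ on $Z\times\Omega_2$. Apply \eqref{eq:avg} in the third coordinate with $\psi(y)=g_{z'}(x',y)$. This gives $\val(w,g)\ge\val(w',h)$, where $w'(u,a)\ge\deg_{\Gamma_u}(a)$.

Map $U_1$ into $Z$ and $U_2$ into $\Omega_2$ by random injections. Give $U_2$ random signs, and then choose the signs on $U_1$ optimally. By Lemma \ref{lem:bonami},
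\[
\val(w',h)\gtrsim\sum_u\E\Big(\sum_aw'(u,a)^2\,h(\varphi(u),\varphi(a))^2\Big)^{1/2}\ge L^{-5}\sum_u|w'_u|_2.
\]
The last step uses $|h|\le1$ and the inequality $\sqrt X\ge X/|w'_u|_2$ for $0\le X\le|w'_u|_2^2$.

To count the tuples in $c(\Gamma_u)$, choose $a$, then $b$ and $b'$, and finally $a'$. For a cyclic vertex $u$ this gives
\[
\frac{d_u^2}{L^5}<c(\Gamma_u)\le\frac{d_u}{L^{20}}\sum_{a\in U_2}\deg_{\Gamma_u}(a)^2.
\]
Hence $|w'_u|_2\ge L^{15/2}\sqrt{d_u}$, and \eqref{eq:goal} follows with room to spare.

\medskip
\emph{Case (iii). Neither of the previous cases occurs.}

At least $\gamma N/2$ elements $z\in\Omega_1$ have $\|g_z\|^2\ge\gamma/2$. From these we greedily build disjoint pools $Z_u$ of size $m$, one for each $u\in U''$. We require that distinct elements $z,z'$ of a pool satisfy $|\langle g_z,g_{z'}\rangle|\le\eta$. If the vertices of $U''$ are cyclic, we also require that $\beta(z,z')<L^{-5}$. At each step at most $4km=o(N)$ elements are excluded, so this is possible.

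Whether or not $u\in U''$ is cyclic, we have $c(\Gamma_u)\beta(z,z')\le d_u^2/L^5$ for all distinct $z,z'\in Z_u$. Moreover, $\mathbf 1_{\Gamma_u}$ is obtained from $w_u$ by deleting all pairs which contain a vertex forming a heavy pair with $u$. Therefore Lemma \ref{lem:link} gives
\[
\rho(w_u,Z_u)\ge\rho(\mathbf 1_{\Gamma_u},Z_u)\gtrsim\sqrt{d_uL},
\]
and \eqref{eq:goal} follows from \eqref{eq:pools}.

\medskip
This proves the lower bound in Theorem \ref{thm:three}. Its last sentence follows from the upper bound in Theorem \ref{thm:general}.\qed

\section{Concluding remarks and open problems}\label{sec:conclusion}

The main problem we leave open is to close the gap in Theorem \ref{thm:general} for every hypergraph which is polynomially smaller than the host. Theorems \ref{thm:linear} and \ref{thm:three} support the following answer.

\begin{conj}
For fixed $r\ge3$ and $\eps>0$, every $r$-graph $F$ with at most $n^{1-\eps}$ vertices satisfies
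\[
\disc(n,F)\approx\sum_v\min\{d(v),\sqrt{d(v)\log n}\}.
\]
\end{conj}

We made no attempt to optimise the exponent $70$ in Theorem \ref{thm:three}, but some condition on the degrees is inherent in our argument. Consider the colouring $f(xyz)=h(xy)h(yz)h(xz)$, where $h$ is a random colouring of the pairs. Suppose that the link of $u$ is $K_{t,t}$, where $t$ grows more slowly than $\log n$, and place this link at random. Typically no image of $u$ then gains more than $O(t^{3/2})$, which is much less than $\min\{t^2,t\sqrt{\log n}\}$. So the link itself would have to be placed with care. The simplest open case of this kind is the following.

\begin{qn}
Are there constants $c,C>0$ with the following property? For every $3$-graph $F$ with $k$ vertices and maximum degree $\Delta\ge1$, every two-colouring of the complete $3$-graph on $2^{C\Delta}k$ vertices has a copy of $F$ with at least $(1/2+c)e(F)$ edges of one colour.
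\end{qn}

Finally, the example of Steiner triple systems shows that degrees alone do not determine the discrepancy of a spanning hypergraph in which all pairs are covered. It would be interesting to know which spanning hypergraphs satisfy the lower bound of Theorem \ref{thm:general}. For dense hypergraphs this is closely related to the questions studied in \cite{BS,LTY}.

\end{document}
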